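\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\BGC}{\mathrm{BGC}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Direct quasi-isomorphisms between the oriented and the commutative graph complexes}
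\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The oriented graph complex in dimension $n+1$ and the commutative graph complex in dimension $n$ are known to be joined by a zigzag of quasi-isomorphisms of dg Lie algebras in characteristic zero. We show that their biconnected versions are free as graded Lie algebras, apart from one tadpole class. It follows that for these versions the zigzag can be replaced by a single quasi-isomorphism of dg Lie algebras. We also extend the comparison to arbitrary ground rings and to decorated graphs, and give a closed formula with rational weights for an $L_\infty$ quasi-isomorphism. This yields a closed rational formula for Shoikhet's $L_\infty$ structure, up to gauge and rescaling.
\end{abstract}
\maketitle

\section{Introduction}

Kontsevich's commutative graph complex \cite{K} consists of series of connected graphs. Its differential splits vertices and its Lie bracket inserts one graph into a vertex of another. We write $\GC^2_n$ for the version in which all vertices are at least bivalent. If the edges are given directions and directed cycles are forbidden, one obtains the oriented graph complex $\GC^{or}_n$. It acts on Lie bialgebra structures for $n=3$, and on polyvector fields in infinite dimensions for $n=2$.

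Willwacher \cite{W2} proved that over a field $\K$ of characteristic zero there is an isomorphism of graded Lie algebras
\begin{equation}\label{equ:W}
H(\GC^{or}_{n+1})\cong H(\GC^2_n).
\end{equation}
This has since been strengthened in two directions. \v Zivkovi\'c \cite{Z} found a direct quasi-isomorphism of complexes, which is not compatible with the brackets; see also \cite{AWZ,M1}. Merkulov, Willwacher and Wolff \cite{MWW} found a comparison compatible with the brackets, which is a zigzag through a third dg Lie algebra.

Our main result is that one can have both properties at once, after discarding the graphs with cut vertices. Let $\BGC_n\subset \GC^2_n$ and $\BGC^{or}_n\subset \GC^{or}_n$ be the dg Lie subalgebras of biconnected (one-vertex irreducible) graphs. Both inclusions are quasi-isomorphisms. The only biconnected graph containing a tadpole is the graph $L_1$ with one vertex and one edge, which vanishes for odd $n$. Let $\BGC'_n\subset\BGC_n$ be obtained by omitting it. All morphisms between graph complexes in this paper are required to preserve the loop order.

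\begin{thm}\label{thm:main}
Let $\K$ have characteristic zero and let $n\in\Z$.
\begin{enumerate}
\item The graded Lie algebras $\BGC^{or}_n$ and $\BGC'_n$ are free, up to completion by loop order.
\item There is a quasi-isomorphism of dg Lie algebras
\[
\BGC^{or}_{n+1}\longrightarrow \BGC_n .
\]
\item A quasi-isomorphism of dg Lie algebras $\BGC_n\to\BGC^{or}_{n+1}$ exists if and only if $n$ is odd. For even $n$ there is a morphism of dg Lie algebras $\BGC'_n\to\BGC^{or}_{n+1}$ which is injective on cohomology, with one-dimensional cokernel.
\end{enumerate}
\end{thm}

The closest relatives of part (1) that we know are the freeness of the Lie algebra of rooted trees, due to Foissy and Chapoton \cite{Ch}, and the work of Crapo and Schmitt on the algebra of matroids \cite{CS}. We do not know whether (1) and (2) remain true when cut vertices are allowed.

The second result removes the hypothesis on the ground field and allows decorated graphs. In section \ref{sec:complexes} we attach graph complexes $\G_n(P)$ and $\G^{or}_n(P)$ to a coefficient system $P$. Roughly speaking, $P$ is \emph{unital} if edges can be subdivided, and \emph{tame} if taking invariants under graph automorphisms is homotopically correct. Tameness is automatic over $\Q$.

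\begin{thm}\label{thm:coeff}
Let $P$ be a tame unital coefficient system over any commutative ring. Then $\G_n(P)$ and $\G^{or}_{n+1}(P)$ are joined by a zigzag of two quasi-isomorphisms, natural in $P$. If $P$ is multiplicative, the same holds for the dg Lie algebras $\GC^2_n(P)$ and $\GC^{or}_{n+1}(P)$, and for their biconnected versions.
\end{thm}

This covers graphs decorated by cyclic operads, with or without external legs. The commutative case with legs was treated in \cite{AWZ} and the associative case in \cite{M2}. It also gives a dg Lie version of the comparison of multi-oriented complexes in \cite{Z}. For undecorated graphs it has the following consequence.

\begin{cor}\label{cor:rings}
\begin{enumerate}
\item If the graph complexes are formed with homotopy invariants of the automorphism groups, then $\GC^2_n$ and $\GC^{or}_{n+1}$ are quasi-isomorphic dg Lie algebras over $\Z$, and over every commutative ring.
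\item Suppose they are formed with ordinary invariants, over a field of odd characteristic $p$. Then they are quasi-isomorphic in loop orders $2\le g\le p-2$, and they are not quasi-isomorphic in loop order $p-1$.
\end{enumerate}
\end{cor}

The morphisms of Theorem \ref{thm:main} are constructed recursively. In applications one wants a formula which turns graph cocycles and Maurer-Cartan elements into oriented ones. The existence of an $L_\infty$ quasi-isomorphism follows from \cite{MWW}. We give one in closed form.

\begin{thm}\label{thm:formula}
Formula \eqref{equ:F} below defines an $L_\infty$ quasi-isomorphism $F\colon\GC^2_n\to\GC^{or}_{n+1}$ over $\Q$. Its weights are signed proportions of total orders on the edges. In particular, the value of its linear part on a directed acyclic graph $\Gamma$ with edge set $E$ is
\begin{equation}\label{equ:F1}
(F_1x)(\Gamma)=\frac1{|E|!}\sum_{<}\pm\, x\big(\Gamma/(E\setminus T_<)\big).
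\end{equation}
Here $T_<$ is the minimal spanning tree for the total order $<$. The sum runs over those orders for which $E\setminus T_<$ is a forest and, for every edge $f\notin T_<$, the path in $T_<$ from the tail to the head of $f$ traverses its largest edge forwards.
\end{thm}

\subsection*{Structure of the paper}
Sections \ref{sec:notation} and \ref{sec:complexes} contain the definitions. Theorem \ref{thm:coeff} and Corollary \ref{cor:rings} are proved in section \ref{sec:coeff}, and Theorem \ref{thm:main} in section \ref{sec:free}. Section \ref{sec:formula} contains Theorem \ref{thm:formula} and its application to deformation quantization.

\section{Notation and basic definitions}\label{sec:notation}

Complexes are cohomologically graded and the Koszul sign rule is in force. For a finite dimensional real vector space $U$ let $\det U$ be the infinite cyclic group whose two generators are the orientations of $U$, placed in degree $\dim U$. We write orientations as wedge products of basis vectors, each of degree one. A subspace $U'\subset U$ gives the usual isomorphism $\det U\cong\det U'\otimes\det (U/U')$.

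A \emph{graph} $\Gamma$ is finite, connected and has at least one edge. Multiple edges and tadpoles are allowed, and isomorphisms are defined on half-edges. We write $V$ and $E$ for the sets of vertices and edges, and $g=|E|-|V|+1$ for the loop order. A \emph{subgraph} is a non-empty connected set $A$ of edges, and $\Gamma/A$ is obtained by contracting it to a vertex. The \emph{segment} is the graph with one edge and two vertices.

An \emph{arc} is an edge with a direction. Put $Y_\Gamma=\R^V/\R$. Each arc $a$ defines a linear form $\Delta_a(h)=h(\mathrm{head})-h(\mathrm{tail})$ on $Y_\Gamma$. A set $\alpha$ of arcs is \emph{acyclic} if some $h$ has $\Delta_a(h)>0$ for all $a\in\alpha$. For a proper subgraph $A$ there are exact sequences
\begin{equation}\label{equ:ses}
0\to Y_{\Gamma/A}\to Y_\Gamma\to Y_A\to0,\qquad
0\to H^1(\Gamma/A;\R)\to H^1(\Gamma;\R)\to H^1(A;\R)\to0 .
\end{equation}

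A \emph{block} is a graph which is not a one-point union of two subgraphs. A graph is \emph{biconnected} if it is a block other than the segment.

\begin{lemma}\label{lem:block}
If $A$ and $\Gamma/A$ are blocks, then $\Gamma$ is either a block or a one-point union of $A$ and $\Gamma/A$.
\end{lemma}
\begin{proof}
The subgraph $A$ lies in one maximal block of $\Gamma$, and the others survive as maximal blocks of $\Gamma/A$. So if there are others, there is exactly one, and $A$ is itself a maximal block.
\end{proof}

\section{Graph complexes and hyperoperads}\label{sec:complexes}

\subsection{Hyperoperads}
We use a non-unital variant of a notion of Getzler and Kapranov \cite{GK}. A \emph{hyperoperad} $D$ assigns a complex $D(\Gamma)$ to each graph, functorially for isomorphisms. It comes with natural chain maps
\[
\circ_A\colon D(\Gamma/A)\otimes D(A)\to D(\Gamma)
\]
for proper subgraphs $A$. For two nested or two vertex-disjoint subgraphs, the two ways of composing three elements are required to agree. Then
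\[
\fg(D)=\prod_\Gamma D(\Gamma)^{\Aut\Gamma},\qquad (x\circ y)(\Gamma)=\sum_A x(\Gamma/A)\circ_Ay(A)
\]
is a dg pre-Lie algebra, and hence a dg Lie algebra. The product runs over isomorphism classes. We call $D$ \emph{commutative} if $x\circ_Ay=(-1)^{|x||y|}y\circ_Bx$ whenever $\Gamma$ is a one-point union of $A$ and $B$.

The following hyperoperads are commutative, and so are their tensor products.
\begin{itemize}
\item The constant hyperoperad $\Z$.
\item $\so_n(\Gamma)=\det\R^E\otimes(\det H^1(\Gamma;\R))^{\otimes -n}$, with composition given by \eqref{equ:ses}. This is the usual orientation line of a graph, of degree $|E|-ng$.
\item $\Dir(\Gamma)$, freely spanned by the ways of directing all edges, with composition given by union. It contains the span $\Ac(\Gamma)$ of the acyclic ones as a sub-hyperoperad. It also contains a copy of $\Z$, spanned by the sum of all basis elements.
\end{itemize}

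\subsection{The graph complexes with coefficients}\label{sec:systems}
A \emph{coefficient system} $P$ over a commutative ring $R$ assigns a complex $P(\Gamma)$ of $R$-modules to each graph, functorially for isomorphisms. We require these complexes to be bounded below, uniformly in each loop order. For non-tadpole edges $e$ of graphs with at least two edges there are natural chain maps $c_e\colon P(\Gamma/e)\to P(\Gamma)$, with $c_ec_f=c_fc_e$ when $\{e,f\}$ is a forest. We set
\begin{equation}\label{equ:delta}
\G_n(P)=\prod_\Gamma\big(\so_n(\Gamma)\otimes P(\Gamma)\big)^{\Aut\Gamma},\qquad
(\delta x)(\Gamma)=d\,x(\Gamma)-\sum_e e\wedge c_e\,x(\Gamma/e).
\end{equation}
Only finitely many graphs contribute in a given degree and loop order. All filtrations used in section \ref{sec:coeff} are therefore finite in each degree and loop order.

We call $P$ \emph{tame} if each $P^j(\Gamma)$ is a direct summand of an $\Aut\Gamma$-module coinduced from the trivial group. This holds if $|\Aut\Gamma|$ is invertible in $R$ whenever $P(\Gamma)\neq0$. Such modules have no higher group cohomology, and their class is closed under tensoring with any module.

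For a half-edge $\eta$ of $\Gamma$, let $s_\eta\Gamma$ be obtained by inserting a new edge $e_0$ between $\eta$ and its vertex. Thus $\eta$ now ends at a new bivalent vertex. We call $P$ \emph{unital} if there are chain maps $\sigma_\eta\colon P(s_\eta\Gamma)\to P(\Gamma)$, natural in $(\Gamma,\eta)$, such that
\begin{equation}\label{equ:unital}
\sigma_\eta c_{e_0}=\id,\qquad \sigma_\eta c_e=c_e\sigma_\eta\quad\text{for non-tadpole edges $e$ of $\Gamma$ not containing $\eta$.}
\end{equation}

Let $P^{2}$ be the quotient of $P$ supported on graphs without univalent vertices. Its part $P^{bi}$ supported on biconnected graphs is a subsystem, by Lemma \ref{lem:block}. Both classes of graphs are invariant under subdivision, so $P^2$ and $P^{bi}$ are unital if $P$ is.

We call $P$ \emph{multiplicative} if it is a commutative hyperoperad and $c_e=(-)\circ_e1$, where $1$ is an invariant cocycle of degree zero on the segment. By commutativity, $m=e\otimes 1$ is then a Maurer-Cartan element of $\fg(\so_n\otimes P)$. The terms of $m\circ x$ are indexed by edges with a univalent end, and in $[m,x]$ they cancel the corresponding terms of $x\circ m$. It follows that
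\[
\GC^2_n(P):=\G_n(P^2)\qquad\text{and}\qquad \BGC_n(P):=\G_n(P^{bi})
\]
are dg Lie subalgebras of $(\fg(\so_n\otimes P),d+[m,-])$. For the second one we use Lemma \ref{lem:block} and the fact that one-point unions cancel in the bracket.

The system $\Ac$ is multiplicative, with $1$ the sum of the two directions of the segment. The oriented complexes are
\[
\G^{or}_n(P)=\G_n(P\otimes\Ac),\qquad \GC^{or}_n(P)=\GC^2_n(P\otimes\Ac),\qquad \BGC^{or}_n(P)=\BGC_n(P\otimes\Ac).
\]
For $P=\K$ we omit $P$ from the notation. The norm map then identifies coinvariants with invariants, and $x\circ y$ becomes the sum over all insertions of $y$ into a vertex of $x$. So we recover the usual graph complexes.

The inclusion $\BGC_n\subset\GC^2_n$ is known to be a quasi-isomorphism. In loop order one it is an equality. In higher loop orders both sides are quasi-isomorphic to the complex of at least trivalent biconnected graphs, by \cite{CGV} and \cite[Proposition 3.4 and Appendix F]{W1}. (The argument which removes bivalent vertices fixes the homeomorphism type, so it applies to both sides.) By the naturality in Theorem \ref{thm:coeff}, the inclusion $\BGC^{or}_n\subset\GC^{or}_n$ is then a quasi-isomorphism as well. These two facts are not used in the proofs below.

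\begin{ex}
Let $\mathcal O$ be a unital cyclic dg operad over $\K$, concentrated in non-positive degrees. Let $P(\Gamma)$ be dual to the space of decorations of the vertices by $\mathcal O$, possibly with external legs. Let $c_e$ be dual to the composition along $e$, and let $\sigma_\eta$ be evaluation on the unit at the new vertex. This is a tame unital system.
\end{ex}

\begin{ex}
The system $\Ac$ is unital: $\sigma_\eta$ erases the new vertex if it has one incoming and one outgoing edge, and is zero otherwise. The systems $\Ac^{\otimes k}$ give the multi-oriented graph complexes.
\end{ex}

\subsection{Partially oriented graphs}
Graphs with directed ``solid'' and undirected ``dotted'' edges, and their relation to spanning trees, appear in \cite{Z,M1}. We organize them into a hyperoperad over $\Z$.

Introduce a variable $\xi_a$ of degree $-1$ for each arc, and let $\xi_\alpha=\pm\prod_{a\in\alpha}\xi_a$. Put
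\[
\sS(\Gamma)=\bigoplus_{\alpha\text{ acyclic}}\Z\,\xi_\alpha\otimes\det Y_\Gamma,
\]
with differential the derivation $d\xi_a=1$. The edges not occurring in $\alpha$ are called \emph{dotted}. The union of acyclic sets in $\Gamma/A$ and in $A$ is acyclic in $\Gamma$. So multiplication of monomials and \eqref{equ:ses} make $\sS$ a commutative hyperoperad.

Given a spanning tree $T$, choose an arc $a$ on each of its edges, with opposite arc $\bar a$. Let $(u_a)$ be the basis of $Y_\Gamma$ dual to $(\Delta_a)$. Then
\[
z_T=\prod_a(\xi_a-\xi_{\bar a})\,u_a\in\sS^0(\Gamma)
\]
is a cocycle, independent of the chosen arcs, and $z_T\circ_Az_{T'}=z_{T\cup T'}$. Taking $1=z_T$ on the segment makes $\sS$ a multiplicative system. The next lemma is a form of a theorem of Bj\"orner and Welker \cite{BW}.

\begin{lemma}\label{lem:sphere}
The cohomology of $\sS(\Gamma)$ is $\Z$, in degree zero. It is generated by the class of $z_T$, which does not depend on $T$.
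\end{lemma}
\begin{proof}
We may assume $|V|\ge2$. The open half-spaces $\{\Delta_a>0\}$ cover $Y_\Gamma\setminus0$, because $\Gamma$ is connected. Their intersections are convex. So the nerve, whose simplices are the non-empty acyclic sets, is homotopy equivalent to $S^{|V|-2}$. Up to the factor $\det Y_\Gamma$ and a shift, $\sS(\Gamma)$ is its reduced chain complex. This gives the first claim.

The assignment $a\mapsto\Delta_a$ extends linearly to a map from the nerve to $Y_\Gamma^*\setminus0$. It sends the cycle underlying $z_T$ to the boundary of the cross-polytope on the basis $(\Delta_a)$. Hence $z_T$ maps to a generator of $\tilde H_{|V|-2}(Y^*_\Gamma\setminus0)\otimes\det Y_\Gamma$. A change of basis multiplies both tensor factors by the same sign, so this generator is independent of $T$.
\end{proof}

Let $\tau\sS\subset\sS$ consist of the elements of negative degree and the cocycles of degree zero. By the lemma we have quasi-isomorphisms of multiplicative systems
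\[
\Z\xleftarrow{\ \epsilon\ }\tau\sS\hookrightarrow\sS,\qquad \epsilon(z_T)=1.
\]
The terms with a dotted edge span a dg ideal of $\sS$. If $\alpha$ has no dotted edge, the exact sequence $0\to Y_\Gamma\to\R^\alpha\to H^1(\Gamma;\R)\to0$ identifies $\Z\xi_\alpha\otimes\det Y_\Gamma$ with $(\det H^1(\Gamma;\R))^{-1}$, compatibly with \eqref{equ:ses}. So the quotient by this ideal gives a morphism of hyperoperads
\[
\pi\colon\so_n\otimes\sS\to\so_{n+1}\otimes\Ac
\]
which preserves $m$.

\section{The comparison with coefficients, and the proof of Theorem \ref{thm:coeff}}\label{sec:coeff}

\subsection{The proof of Theorem \ref{thm:coeff}}
The zigzag is
\begin{equation}\label{equ:zigzag}
\G_n(P)\xleftarrow{\ \epsilon\ }\G_n(P\otimes\tau\sS)\xrightarrow{\ \pi\ }\G^{or}_{n+1}(P).
\end{equation}

\begin{lemma}\label{lem:tame}
Let $P$ be tame, and let $Q\to Q'$ be a quasi-isomorphism of coefficient systems of free abelian groups. Then $\G_n(P\otimes Q)\to\G_n(P\otimes Q')$ is a quasi-isomorphism.
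\end{lemma}
\begin{proof}
Filtering by the number of edges reduces us to a single graph. The cone of $Q(\Gamma)\to Q'(\Gamma)$ is contractible over $\Z$. Its tensor product with $\so_n(\Gamma)\otimes P(\Gamma)$ is acyclic, is bounded below, and consists of modules without higher group cohomology. So its invariants are acyclic.
\end{proof}

\begin{prop}\label{prop:dotted}
If $P$ is tame and unital, then $\pi\colon\G_n(P\otimes\sS)\to\G^{or}_{n+1}(P)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Lemma \ref{lem:tame} applies to $\tau\sS\to\Z$ and to $\tau\sS\to\sS$. Together with Proposition \ref{prop:dotted} it shows that both arrows of \eqref{equ:zigzag} are quasi-isomorphisms. If $P$ is multiplicative, we apply this to $P^2$ and $P^{bi}$. The arrows are then induced by morphisms of hyperoperads, so they respect the brackets.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dotted}]
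Filter by the number $r$ of dotted edges. The differential of $\sS$ raises $r$ and the maps $c_e$ preserve it. Let $Q_r$ be the corresponding graded piece of $\sS$. The piece $r=0$ gives the target of $\pi$, so we must show that $\G_n(P\otimes Q_r)$ is acyclic for $r\ge1$.

Define $\tilde Q_r$ like $Q_r$, but with the dotted edges numbered and with the two halves of each of them ordered. The group $\Pi=S_2\wr S_r$ permutes these extra data freely and transitively. So the map from $Q_r=\tilde Q_r^{\Pi}$ to the group cochains $C^\bullet(\Pi,\tilde Q_r)$ is a quasi-isomorphism. Each $C^i(\Pi,\tilde Q_r)$ is a finite sum of copies of $\tilde Q_r$. By Lemma \ref{lem:tame} and the filtration by $i$, it suffices to show that $\G_n(P\otimes\tilde Q_r)$ is acyclic.

Consider a pair $(\Gamma,\alpha)$ with the extra data, and let $\eta$ be the first half of the first dotted edge. Let $a_0$ be the arc on the new edge $e_0$ of $s_\eta\Gamma$ pointing to the new vertex. Since the other edge at this vertex is dotted, $\alpha\cup a_0$ is acyclic. The $a_0$-component of $c_{e_0}$ identifies the $\alpha$-summand of $\tilde Q_r(\Gamma)$ with the $(\alpha\cup a_0)$-summand of $\tilde Q_r(s_\eta\Gamma)$. Using this identification, put
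\[
(sx)(\Gamma,\alpha)=\iota_{e_0}\,\sigma_\eta\, x(s_\eta\Gamma,\alpha\cup a_0),
\]
where $\iota_{e_0}$ removes the factor $e_0$ from the orientation. This is invariant by naturality, and $s$ anticommutes with the differential of $P$.

In $(s\delta x)(\Gamma,\alpha)$ the sum in \eqref{equ:delta} runs over $e_0$ and the edges $e$ of $\alpha$. By \eqref{equ:unital}, the term of $e_0$ is $-x(\Gamma,\alpha)$. For the other edges, $(\alpha\cup a_0)/e$ is acyclic if and only if $\alpha/e$ is. By \eqref{equ:unital} again, their terms cancel those of $\delta sx$. Hence $s\delta+\delta s=-\id$.
\end{proof}

\subsection{The proof of Corollary \ref{cor:rings}}
We first give a model for homotopy invariants which retains the bracket. It uses the complex of surjections, as in \cite{MS}. For a finite set $I$ let $T(I)$ and $\Lambda(I)$ be the tensor and the exterior algebra over $\Z$ on generators $i\in I$ of degree $-1$, with $di=1$. Let $X(I)$ and $\Lambda^{top}(I)$ be their quotients by the words which omit a letter. The map $T(I)\to\Lambda(I)$ is a quasi-isomorphism, since both sides are acyclic for $I\ne\emptyset$. Filtering by the number of distinct letters and inducting on $|I|$ shows that $X(I)\to\Lambda^{top}(I)$ is a quasi-isomorphism.

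Let $I$ be the set of half-edges of $\Gamma$, and put $\sJ(\Gamma)=\mathrm{Hom}(X(I),\Lambda^{top}(I))$. Then $\Z\to\sJ(\Gamma)$ is a resolution by finitely generated free $\Z[\Aut\Gamma]$-modules in degrees $\geq 0$. So $\GC^2_n(R\otimes\sJ)$ and $\GC^{or}_n(R\otimes\sJ)$ are the graph complexes formed with homotopy invariants.

\begin{proof}[Proof of part (1)]
The algebra maps $T(I\sqcup I')\to T(I)\otimes T(I')$ descend to $X$. They are coassociative and cocommutative, so their duals make $\sJ$ a multiplicative system. It is unital, with $\sigma_\eta$ dual to appending the two halves of $e_0$ to a word. Since $R\otimes\sJ$ is tame, Theorem \ref{thm:coeff} applies.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $\theta_p$ be the graph with two vertices joined by $p$ edges. Suppose that $\Gamma$ has no univalent vertices, has loop order $2\le g\le p-1$, and has an automorphism of order $p$. We claim that it is a subdivision of $\theta_p$.

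Let $\bar\Gamma$ be the quotient graph, of loop order $\bar g$. Let the fixed locus have $c$ components and first Betti number $b\le\bar g$. Counting cells gives
\[
g=b+p(\bar g-b)+(p-1)(c-1).
\]
If $c=0$ then $g\equiv1$ mod $p$, which is excluded. So $\bar g=b$, and either $c=1$, or $c=2$ and $\bar g=0$. A univalent vertex of $\bar\Gamma$ must be an isolated fixed point. If $c=1$, then $\bar\Gamma$ is the fixed locus with some trees attached, and it has a univalent vertex which is not fixed. So $c=2$, and $\bar\Gamma$ is a path whose ends are the fixed points. This proves the claim. In loop orders $2\le g\le p-2$ the constant system is therefore tame, and Theorem \ref{thm:coeff} applies.

Now let $g=p-1$. The number of graphs without univalent vertices grows polynomially in $|E|$. So $\dim H^j(\GC^2_n)$ is polynomially bounded in $j$ in this loop order. We show that $\dim H^j(\GC^{or}_{n+1})$ is not.

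Filter by the number of vertices of valence $\ge3$. The associated graded is a finite sum over homeomorphism types. Each summand is the oriented complex of the unital system which is constant on that type and zero elsewhere. For types other than $\theta_p$ this system is tame, so the cohomology is polynomially bounded by Theorem \ref{thm:coeff}. It suffices to show that this fails for the summand of $\theta_p$.

Let $C$ be the complex of directed subdivisions of one edge. Its basis in degree $\ell\ge1$ consists of the words of length $\ell$ in the letters $\to$ and $\leftarrow$. The differential inserts the sum of the two letters in all positions, with alternating signs. The summand of $\theta_p$ is $(C_{ac}\otimes\chi)^{S_p\times S_2}$. Here $\chi$ is a shifted sign character, and $C_{ac}\subset C^{\otimes p}$ is spanned by the acyclic configurations.

The words containing both letters span a subcomplex $C'$, and $C'^{\otimes p}\subset C_{ac}$. Both $C$ and $C/C'$ are exact in degrees $\geq 2$, so $C'$ is exact in degrees $\ge3$. Each eigenspace of the reversal on $C'$ has dimension $2^{\ell-1}+O(2^{\ell/2})$ in degree $\ell$. The differential therefore has rank at least $2^{\ell-2}-O(2^{\ell/2})$ on it. This gives as many independent acyclic subcomplexes $C_i=\langle x_i,y_i=dx_i\rangle$, whose sum is an $S_2$-equivariant direct summand of $C$. Hence $\bigoplus_iC_i^{\otimes p}$ is an equivariant direct summand of $C_{ac}$.

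For a suitable eigenvalue and parity of $\ell$, the cocycles $y_i^{\otimes p}\otimes\chi$ are invariant. The invariants of $C_i^{\otimes p}\otimes\chi$ in the preceding degree are spanned by the sum of the $p$ translates of $x_i\otimes y_i^{\otimes p-1}$. Its differential is $p\,y_i^{\otimes p}=0$. We obtain exponentially many classes in degree $p\ell+O(1)$.
\end{proof}

\section{Freeness of the graph Lie algebras, and the proof of Theorem \ref{thm:main}}\label{sec:free}

In this section we work over $\K$, with the bracket given by insertion of graphs. We use finite linear combinations of graphs. Morphisms preserving the loop order extend to series.

Let $\fd\subset\fg(\so_n\otimes\Dir\otimes\K)$ be the graded Lie algebra spanned by the directed biconnected graphs without tadpoles. Directed cycles are allowed, and there is no differential. The number of edges is a positive grading on $\fd$, which we call the \emph{weight}. The main step is the following.

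\begin{prop}\label{prop:free}
The graded Lie algebra $\fd$ is free.
\end{prop}

We will use the standard fact that a graded Lie algebra $L$ with a positive weight grading is free if and only if $H_2(L)=0$. In that case any homogeneous complement of $[L,L]$ generates it freely.

\subsection{The proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:section}
Let $q\colon\tilde L\to L$ be a surjective quasi-isomorphism of dg Lie algebras which are graded by loop orders $g\ge1$. If $L$ is free as a graded Lie algebra, then $q$ has a section which is a morphism of dg Lie algebras.
\end{lemma}
\begin{proof}
Suppose the section is defined on the dg subalgebra generated by loop orders $<g$. The part of this subalgebra in loop order $g$ is a subcomplex of $L_g$. Since $q$ is a surjective quasi-isomorphism of complexes of vector spaces, the section extends from this subcomplex to a chain section on $L_g$. By freeness it extends to a Lie morphism on the subalgebra generated by loop orders $\le g$. This morphism commutes with the differentials, because it does so on generators.
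\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Both Lie algebras are subalgebras of $\fd$, through $\Ac\subset\Dir$ and $\Z\subset\Dir$. By Proposition \ref{prop:free}, the trivial module has a free resolution of length one over $U\fd$. By the Poincar\'e-Birkhoff-Witt theorem it remains free over the enveloping algebra of any subalgebra $L$. So $H_2(L)=0$.

(2) Theorem \ref{thm:coeff} gives quasi-isomorphisms of dg Lie algebras
\[
\BGC_n\xleftarrow{\ \epsilon\ }\BGC_n(\K\otimes\tau\sS)\xrightarrow{\ \pi\ }\BGC^{or}_{n+1}.
\]
Both are surjective. For $\pi$, note that the terms without dotted edges have degree $-g<0$ in $\sS$, and so lie in $\tau\sS$. By (1) and Lemma \ref{lem:section}, $\pi$ has a section. Its composite with $\epsilon$ is the required map.

(3) In the same way $\epsilon$ has a section over $\BGC'_n$, which we compose with $\pi$. For odd $n$ we have $\BGC'_n=\BGC_n$. For even $n$ we have $\BGC_n=\BGC'_n\oplus\K L_1$ as complexes. This proves both existence statements.

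Finally let $n$ be even. Then $[L_1,L_1]=0$, because the double edge vanishes by symmetry. The only oriented graph with the degree and loop order of $L_1$ is the graph $L_2$ with two parallel arcs. A quasi-isomorphism would have to send $L_1$ to a non-zero multiple of $L_2$. But $[L_2,L_2]=2L_2\circ L_2\neq0$. Indeed, the graph with arcs $1\to2$, $1\to2$, $1\to3$, $2\to3$ has exactly one subgraph $L_2$, and the quotient is $L_2$.
\end{proof}

\subsection{Graphs with a marked edge}
Let $M$ be spanned by the directed blocks without tadpoles in which one edge is marked. Orientations are taken in $\so_n$, as before. By Lemma \ref{lem:block} and the cancellation of one-point unions, the insertion bracket $[\Gamma,\gamma]$ makes $M$ a $\fd$-module. It contains the marked segment $\mu$, of weight one. The other marked graphs span a submodule $M^+$, and we have an exact sequence
\begin{equation}\label{equ:M}
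0\to M^+\to M\to\K\mu\to0
\end{equation}
whose last term is a trivial module.

\begin{lemma}\label{lem:module}
$M$ is a free $U\fd$-module.
\end{lemma}
\begin{proof}
Let $\gamma$ be a marked graph, with marked edge from $s$ to $t$. Remove the closed marked edge from the topological space $\gamma$, and call the components of the remainder \emph{petals}. Each petal is attached to both $s$ and $t$, and together with the marked edge it forms a block. Conversely, gluing blocks along their marked edges gives a block. Shift degrees so that $\mu$ has degree zero. Then this gluing identifies
\[
M=\Sym(M_1),
\]
where $M_1$ is spanned by the graphs with one petal and $\mu$ is the unit. (This is analogous to the decomposition into internally connected graphs in \cite{SW}.) Let $M_{\le k}$ be spanned by the graphs with at most $k$ petals.

Let $\Gamma\in\fd$ be a graph. For every vertex $v$ the space $\Gamma\setminus v$ is connected. Let $\gamma$ have $k$ petals, and consider the terms of $[\Gamma,\gamma]$.
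\begin{itemize}
\item A term of $\Gamma\circ\gamma$ is obtained by attaching the loose ends of some $\Gamma\setminus v$ to vertices of $\gamma$. It has $k+1$ petals if all ends are attached to $s$ or $t$. Otherwise it has at most $k$.
\item A term of $\gamma\circ\Gamma$ has more than $k$ petals only if $\Gamma$ is inserted at $s$ or $t$ and all half-edges there are reconnected to the same vertex of $\Gamma$. These terms cancel those terms of $\Gamma\circ\gamma$ in which all ends go to $s$, or all go to $t$.
\end{itemize}
Therefore
\begin{equation}\label{equ:leading}
[\Gamma,\gamma]\equiv\psi(\Gamma)\cdot\gamma \pmod{M_{\le k}},\qquad\text{where }\psi(\Gamma)=[\Gamma,\mu]\in M_1 .
\end{equation}
Explicitly, $\psi(\Gamma)$ is the sum over all ways of splitting a vertex of $\Gamma$ into a marked edge, so that each end receives at least one of the old half-edges.

Contraction of the marked edge sends $\psi(\Gamma)$ to $\sum_v(2^{\val(v)}-2)\,\Gamma$. The coefficient is positive, since all valences are at least two. So $\psi\colon\fd\to M_1$ is injective. Choose a homogeneous complement $N$ of its image. By \eqref{equ:leading} and the Poincar\'e-Birkhoff-Witt theorem, the action map $U\fd\otimes\Sym(N)\to M$ has as its associated graded the isomorphism $\Sym(\fd)\otimes\Sym(N)\to\Sym(M_1)$. Hence it is an isomorphism.
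\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
By Lemma \ref{lem:module}, $H_i(\fd;M)=0$ for $i\geq1$. Since $\mu$ has weight one, the long exact sequence of \eqref{equ:M} gives, in weight $w$,
\begin{equation}\label{equ:shift}
H_1(\fd;M^+)_w\cong H_2(\fd)_{w-1}.
\end{equation}

Let $D\colon\fd\to M^+$ send a graph to the sum of all ways of marking an edge. This is a derivation, because the edges of a term of $[\Gamma,\Gamma']$ are those of $\Gamma$ together with those of $\Gamma'$. Let $\rho\colon M^+\to\fd$ forget the marking. This is a map of modules, and $\rho D$ is multiplication by the weight. With $\varepsilon^2=0$ we obtain morphisms of Lie algebras
\[
\fd\xrightarrow{\ \id+\varepsilon D\ }\fd\ltimes\varepsilon M^+\xrightarrow{\ \id\oplus\rho\ }\fd\otimes\K[\varepsilon].
\]
Pass to Chevalley-Eilenberg chains, formed over $\K[\varepsilon]$ for the last term, and take the coefficient of $\varepsilon$. This gives chain maps
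\[
C_k(\fd)\to C_{k-1}(\fd;M^+)\to C_k(\fd).
\]
The first applies $D$ to each factor in turn, and the second applies $\rho$. Their composite is multiplication by the total weight.

So for $w>0$ the space $H_2(\fd)_w$ embeds into $H_1(\fd;M^+)_w$, which is $H_2(\fd)_{w-1}$ by \eqref{equ:shift}. Since $H_2(\fd)_0=0$, induction on $w$ gives $H_2(\fd)=0$.
\end{proof}

\section{Application: Closed formulas for oriented cocycles and Maurer-Cartan elements}\label{sec:formula}

We prove Theorem \ref{thm:formula} by writing down an $L_\infty$ section of the map $\epsilon$ in \eqref{equ:zigzag}. Its weights are intersection numbers of cones in generic position. The method is modelled on the fan displacement rule \cite{FS} and on cellular diagonals of polytopes \cite{LA}.

\subsection{The weights}
A \emph{nesting} of $\Gamma$ is a set $N$ of subgraphs, containing $\Gamma$, any two of which are nested or vertex-disjoint. The \emph{piece} of $A\in N$ is obtained from $A$ by contracting the maximal members of $N$ properly contained in it. For an edge $e$, let $A(e)$ be the smallest member containing $e$.

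The free hyperoperad on one generator $w_\Gamma$ of degree one for each graph is $\sW(\Gamma)=\bigoplus_N\det\R^N$. We give it the differential for which $w\in\fg(\sW)$ satisfies $dw+w\circ w=0$. Denote the coordinates on $\R^N$ by $t_A$. If $B$ is the next larger member above $A$, identify $\R^{N\setminus A}$ with the hyperplane $t_A=t_B$. Then the component $\det\R^{N\setminus A}\to\det\R^N$ of the differential is $\omega\mapsto\nu\wedge\omega$, where $\nu$ is any vector with $t_A>t_B$.

Fix algebraically independent positive real numbers $\lambda_e$, $e\in E$. For an arc $a$ on the edge $e$ consider the linear form
\[
f_a(t,h)=\Delta_a(h)-\lambda_e\,t_{A(e)}
\]
on $\R^N\oplus Y_\Gamma$. For a set $\alpha$ of arcs let $Z(N,\alpha)$ be the cone defined by
\[
t_A>0,\qquad t_A<t_B\ \text{ for }A\subsetneq B,\qquad f_a=0\ \text{ for }a\in\alpha,\qquad f_a<0\ \text{ for }a\notin\alpha .
\]
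It is empty unless $\alpha$ is acyclic. It is open in the subspace $L(N,\alpha)$ defined by the equations alone. Put $\deg(N,\alpha)=|N|+|V|-1-|\alpha|$. This is the degree of the summand of $(\sW\otimes\sS)(\Gamma)$ indexed by $(N,\alpha)$.

\begin{lemma}\label{lem:generic}
If $Z(N,\alpha)\ne\emptyset$, then the $f_a$, $a\in\alpha$, are linearly independent. In particular $\dim Z(N,\alpha)=\deg(N,\alpha)\ge1$.
\end{lemma}
\begin{proof}
Suppose that $\sum c_af_a=0$. We may assume $c_a\in\Q(\lambda)$. Apply $\partial/\partial\lambda_e$, where $e$ is the edge of $a\in\alpha$, and evaluate at a point of $Z(N,\alpha)$. This gives $c_at_{A(e)}=0$, so $c_a=0$.
\end{proof}

In this situation choose vectors $u_a$, $a\in\alpha$, with $f_a(u_b)=\delta_{ab}$. An orientation $\omega$ of $L(N,\alpha)$ then defines a generator
\[
[\omega]=\Big(\prod_{a\in\alpha}\xi_au_a\Big)\,\omega\in\Z\xi_\alpha\otimes\det(\R^N\oplus Y_\Gamma),
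\]
independent of the choices. Let $\varphi^\lambda(\Gamma)\in(\sW\otimes\sS)^1(\Gamma)$ be the sum of the elements $[p]$, over all $(N,\alpha)$ for which $Z(N,\alpha)$ is a ray $\R_{>0}p$.

\begin{prop}\label{prop:MC}
We have $d\varphi^\lambda(\Gamma)+\sum_A\varphi^\lambda(\Gamma/A)\circ_A\varphi^\lambda(A)=0$.
\end{prop}
\begin{proof}
Fix $(N,\alpha)$ of degree two, and write $Z$ and $L$ for its cone and subspace. The contributions to the $(N,\alpha)$-component come from
\begin{enumerate}
\item[(i)] rays $Z(N\setminus A,\alpha)=\R_{>0}p$;
\item[(ii)] rays $Z(N,\alpha\cup a)=\R_{>0}p$;
\item[(iii)] pairs of rays $Z(N/A,\alpha/A)=\R_{>0}p$ and $Z(N|_A,\alpha|_A)=\R_{>0}q$, for the graphs $\Gamma/A$ and $A$, where $A\in N$ is proper.
\end{enumerate}
We claim that in each case $Z$ is non-empty, $p$ spans a boundary ray of $Z$, and the contribution is $[\nu\wedge p]$ with $\nu\in L$ pointing outwards.

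In cases (i) and (ii), Lemma \ref{lem:generic} shows that $L$ is a plane on which $t_A-t_B$, respectively $f_a$, does not vanish identically. All other inequalities are strict at $p$. The claim follows from the description of $d$ on $\sW$, respectively from $d(\xi_au_a)=u_a$.

In case (iii) use the exact sequence
\[
0\to\R^{N/A}\oplus Y_{\Gamma/A}\to\R^N\oplus Y_\Gamma\to\R^{N|_A}\oplus Y_A\to0 .
\]
The equations of $L$ are block triangular with respect to it, and both diagonal blocks are surjective by Lemma \ref{lem:generic}. So $L$ has a basis $p,\tilde q$ with $\tilde q$ lifting $q$, and $p+c\tilde q\in Z$ for small $c>0$. The contribution is $[p]\circ_A[q]=[p\wedge\tilde q]=[\nu\wedge p]$ with $\nu=-\tilde q$.

Conversely, suppose that $Z\neq\emptyset$ and let $p=(t,h)$ span a boundary ray. Then $t_\Gamma>0$, since $t=0$ forces $h=0$. Let $A_1,\dots,A_r$ be the maximal members of $N$ with $t_{A_i}=0$. The function $h$ is constant on each of them. So $p$ lies in a cone $Z(N',\alpha')$ of the graph obtained by contracting them. Here $(N',\alpha')$ arises from the pair induced by $(N,\alpha)$ through some number $j$ of deletions of members and additions of arcs. The cones $Z(N|_{A_i},\alpha|_{A_i})$ are non-empty, as they contain the restrictions of points of $Z$. Lemma \ref{lem:generic} gives
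\[
1\le\deg(N',\alpha')=2-j-\sum_i\deg(N|_{A_i},\alpha|_{A_i})\le2-j-r .
\]
Since $p\notin Z$ we get $j+r=1$. So $p$ comes from exactly one of the contributions above.

Thus either there are no contributions, or $Z$ is a planar cone with pointed closure and there is one for each boundary ray. The two boundary rays give opposite orientations $\nu\wedge p$ of $L$, so their contributions cancel.
\end{proof}

By Cramer's rule, $\varphi^\lambda(\Gamma)$ depends only on the signs of finitely many integer polynomials in $\lambda$. Suppose the $\lambda_e$ increase sufficiently fast along a total order $<$ on $E$. Then these are the signs of the lexicographically leading coefficients, so they depend only on the order. Call the result $\varphi^<(\Gamma)$, and put
\[
\varphi(\Gamma)=\frac1{|E|!}\sum_<\varphi^<(\Gamma).
\]
This element is invariant under $\Aut\Gamma$. A uniformly random order on $E$ induces independent uniformly random orders on $A$ and on $E\setminus A$. So Proposition \ref{prop:MC} gives $d\varphi+\varphi\circ\varphi=0$.

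\begin{lemma}\label{lem:props}
\begin{enumerate}
\item We have $\varphi\in\fg(\sW\otimes\tau\sS\otimes\Q)$ and $\epsilon(\varphi)=w$.
\item If $|N|\ge2$ and some piece of $N$ is a single edge which is a bridge of $\Gamma$, then $N$ does not occur in $\varphi(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The components with $|N|=k$ have degree $1-k$ in $\sS$. The one with $k=1$ is a cocycle in $\sS$, by the Maurer-Cartan equation. So $\epsilon(\varphi)(\Gamma)=c(\Gamma)w_\Gamma$ for numbers $c(\Gamma)$. The Maurer-Cartan equation for $\epsilon(\varphi)$ says that $c(\Gamma)=c(\Gamma/A)c(A)$. On the two graphs with one edge the definition gives $\varphi=w\otimes z_T$. Hence $c=1$.

(2) Let $A$ be the member with this piece. The space $L(N,\alpha)$ contains a vector with $t_A=1$, all other $t_B=0$, and $h$ constant on both sides of the bridge. If $L(N,\alpha)$ is a line, it therefore misses $Z(N,\alpha)$.
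\end{proof}

\subsection{The proof of Theorem \ref{thm:formula}}
We describe $L_\infty$ morphisms by power series $U(x)=\sum_k\frac1{k!}U_k(x,\dots,x)$. Here $x$ has degree one and coefficients in an arbitrary graded commutative algebra. The $L_\infty$ relations say that $dU(x)+\frac12[U(x),U(x)]$ is the derivative of $U$ at $x$ in the direction $dx+\frac12[x,x]$.

Such an $x$ in $\fg(\so_n\otimes\K)$ determines a morphism of graded hyperoperads $\mathrm{ev}_x$ on $\sW$, with $w\mapsto x$. It decorates the pieces of a nesting by $x$ and composes them. Put
\[
U(x)=(\mathrm{ev}_x\otimes\id)(\varphi).
\]
The commutator $d\,\mathrm{ev}_x-\mathrm{ev}_x\,d$ is a derivation along $\mathrm{ev}_x$ which sends $w$ to $dx+x\circ x$. It is thus the derivative of $\mathrm{ev}_x$ in that direction. Since $\varphi$ is a Maurer-Cartan element, $U$ is an $L_\infty$ morphism from $\fg(\so_n\otimes\K)$ to $\fg(\so_n\otimes\K\otimes\tau\sS)$. By Lemma \ref{lem:props}(1) we have $\epsilon U=\id$.

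If all pieces of a nesting are segments, then $\Gamma$ is a tree. So $U(m)=m$ by Lemma \ref{lem:props}(2), and $x\mapsto U(m+x)-m$ is an $L_\infty$ morphism for the differentials twisted by $m$. It maps $\GC^2_n$ to $\GC^2_n(\K\otimes\tau\sS)$. Indeed, a piece containing an edge with a univalent end has a univalent vertex itself. It must then be decorated by $m$, and Lemma \ref{lem:props}(2) applies.

The linear part of this $L_\infty$ morphism is a right inverse of the quasi-isomorphism $\epsilon$. By Theorem \ref{thm:coeff}, the composite $F(x)=\pi U(m+x)-m$ is an $L_\infty$ quasi-isomorphism. Only sets $\alpha$ without dotted edges survive $\pi$, and for them $\deg(N,\alpha)=1$ means $|N|=g+1$. So the value of $F(x)$ on a directed acyclic graph $(\Gamma,\alpha)$ is
\begin{equation}\label{equ:F}
F(x)(\Gamma,\alpha)=\frac1{|E|!}\sum_<\ \sum_{\substack{|N|=g+1\\ Z(N,\alpha)=\R_{>0}p}}\pi\big(\mathrm{ev}_{m+x}[p]\big).
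\end{equation}
Each summand is, up to the sign fixed by $[p]$, the product of the values of $m+x$ on the pieces of $N$.

It remains to derive \eqref{equ:F1}. In the linear part all pieces but one are decorated by $m$. If the piece of the member $\Gamma\in N$ were a segment, it would be a bridge. So this piece is the one decorated by $x$. Let $T$ be its set of edges. Then $E\setminus T$ is a forest with $g$ edges.

Normalize $t_\Gamma=1$. The equations $\Delta_e(h)=\lambda_e$ for $e\in T$ are solvable only if $T$ has no cycle. In that case $T$ is a spanning tree and they determine $h$. The other equations give $t_{A(f)}=\Delta_f(h)/\lambda_f$ for $f\notin T$. These numbers are distinct, so they determine $N$. The only remaining conditions are $0<\Delta_f(h)<\lambda_f$.

Now $\Delta_f(h)$ is a signed sum of the $\lambda_e$ along the path in $T$ from the tail to the head of $f$, and its largest term dominates. So the conditions say that the largest edge of this path is traversed forwards and is smaller than $f$. The second requirement, for all $f$, means that $T=T_<$. \qed

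\subsection{Shoikhet's $L_\infty$ structure}

\begin{ex}
Let $n$ be odd and let $x$ take the value $1$ on $\theta_3$ and zero on other graphs. Only the graph obtained from $\theta_3$ by subdividing two of its edges once contributes to \eqref{equ:F1}. The terms cancel if one of the bivalent vertices has one incoming and one outgoing edge. The value is $\pm\frac13$ on each of the three directed graphs whose bivalent vertices are sources or sinks. Their automorphism groups have orders $2$, $2$ and $1$. So $F_1x$ is a multiple of the cocycle with coefficients $1,\pm1,\pm2$ found by Shoikhet \cite{Sh}; see \cite[Example 1]{W2}.
\end{ex}

The Moyal bracket defines a rational Maurer-Cartan element $\Theta\in\GC^2_1$. It is an explicit series in the graphs $\theta_3,\theta_5,\dots$, with non-zero first term \cite{KWZ}. By \cite[Corollary 1 and section 5]{W2}, a non-trivial Maurer-Cartan element of $\GC^{or}_2$ is unique up to gauge and rescaling, and it represents Shoikhet's $L_\infty$ structure on polyvector fields. It was constructed by configuration space integrals in \cite{Sh}, and over $\Q$ by obstruction theory in \cite{W2}.

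\begin{cor}
Formula \eqref{equ:F} with $x=\Theta$ is a closed formula with rational coefficients for Shoikhet's $L_\infty$ structure, up to gauge and rescaling.
\end{cor}
\begin{proof}
By Theorem \ref{thm:formula}, $F(\Theta)$ is a Maurer-Cartan element, and its lowest term is a non-zero multiple of the non-trivial cocycle $F_1\theta_3$.
\end{proof}

In the same way, for $n=2$, formula \eqref{equ:F1} turns any graph cocycle representing an element of $\mathfrak{grt}_1\cong H^0(\GC^2_2)$ \cite{W1} into an explicit oriented cocycle acting on Lie bialgebra structures.

\end{document}
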